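\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\textup{Var}}
\def\Cov{\textup{Cov}}
\def\bA{\mathbf{A}}
\def\eps{\varepsilon}

\begin{document}
\title{The site frequency spectrum of a large sample from a critical branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a sample of size $n$ taken at time $T$ from a critical continuous-time Galton-Watson process. For the birth and death process, Schweinsberg and Shuai \cite{SS} proved that the lengths of the branches supporting $1,\dots,K$ leaves are asymptotically independent and normal when $T/n\to\infty$. We prove such a theorem for every offspring distribution with finite variance, and we determine how small $T$ can be. Under a second moment alone the threshold is $n/\log n$, with a sharp constant. Under an exponential moment it is $\sqrt{n\log n}$. For birth and death processes, we also obtain a central limit theorem with no condition on the rates or on the sampling time.
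\end{abstract}

\section{Introduction}

A basic problem of population genetics is to relate the mutations seen in a sample to the tree that joins the sampled individuals to their common ancestor. When the population has constant size, the standard model for this tree is Kingman's coalescent. When the population is a branching process, the tree also reflects the random changes in its size.

We study a population descended from one individual, in which each individual is independently replaced by $j$ individuals at rate $q_j$, for $j\in\{0,2,3,\dots\}$. Let $N_t$ be the population size at time $t$. We condition on $N_T\ge n$, where $T=T_n$, and sample $n$ individuals uniformly without replacement at time $T$. Let $L^k_{n,T}$ be the total length of the branches of their genealogical tree that support exactly $k$ leaves. If mutations fall on the tree at a constant rate, the number carried by exactly $k$ sampled individuals is conditionally Poisson with mean proportional to $L^k_{n,T}$. These lengths therefore govern the site frequency spectrum. Throughout, $K$ is a fixed positive integer.

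The genealogy of a sample of fixed size was described by Harris, Johnston, and Roberts \cite{HJR}, and for binary branching by Lambert \cite{L}. Schweinsberg and Shuai \cite{SS} used Lambert's construction to let $n$ grow, and theirs is the work closest to ours. Shuai \cite{Sh} considered mutations at birth times, and Abraham, Delmas, and Hoscheit \cite{ADH} studied stationary branching populations. For entire supercritical populations, there are laws of large numbers for the spectrum \cite{GLZ}, and central limit theorems for the spectrum of driver mutations \cite{AFL} and for the size of the genealogy \cite{BHT}.

\subsection{The critical case}

We assume that the process is critical with finite, nonzero variance. After a linear time change, this means that
\begin{equation}\label{crit}
\sum_j (j-1)q_j=0,\qquad \sum_j\binom j2q_j=1.
\end{equation}
Let $\psi(x)=\sum_jq_j\big((1-x)^j-(1-x)\big)$. For $0<y\le1$, define $\ell_k(y)$ and $\sigma_k(y)>0$ by
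\begin{equation}\label{defl}
\sum_{k\ge1}\ell_k(y)z^k=\int_{y(1-z)}^y\frac{x\,dx}{\psi(x)},\qquad
\sum_{k\ge1}\sigma_k^2(y)z^k=y\int_{y(1-z)}^y\frac{dx}{\psi(x)}.
\end{equation}
For example, $\ell_1(y)=\sigma_1^2(y)=y^2/\psi(y)$. As $y\to0$, we have $\ell_k(y)\to1/k$ and $\sigma_k(y)\to1$. For the birth and death process $q_0=q_2=1$, we have $\psi(x)=x^2$, so $\ell_k\equiv1/k$ and $\sigma_k\equiv1$.

\begin{theorem}\label{main}
Assume \eqref{crit} and one of the following conditions:
\begin{enumerate}
\item[(a)] $\liminf_{n\to\infty}T_n(\log n)/n>1$;
\item[(b)] $\sum_jq_je^{\theta j}<\infty$ for some $\theta>0$, and $T_n/\sqrt{n\log n}\to\infty$.
\end{enumerate}
Then as $n\to\infty$,
\begin{equation}\label{clt}
\sqrt{\frac n{\log n}}\left\{\frac{L^k_{n,T}/N_T-\ell_k(n/N_T)}{\sigma_k(n/N_T)}\right\}_{k=1}^K\Rightarrow N(0,I_{K\times K}).
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{SS} is the case $q_0=q_2=1$ and $T_n/n\to\infty$, in which the sample is a vanishing fraction of the population. Theorem \ref{main} also covers samples that make up a positive fraction of the population, and samples so large that $N_T\ge n$ is a large deviation event. Both thresholds are sharp.

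\begin{theorem}\label{sharp}
(a) If $\liminf_{n\to\infty}T_n(\log n)/n<1$, then there are rates satisfying \eqref{crit} for which the vectors in \eqref{clt} are not tight.

(b) Let $q_0=q_2=1$ and suppose $T_n/\sqrt{n\log n}\to c\in[0,\infty]$. If $c>0$, the vector in \eqref{clt} converges in distribution to $N(-c^{-1}(1,\dots,1),I_{K\times K})$. If $c=0$, its first coordinate tends to $-\infty$ in probability.
\end{theorem}

In particular, for the birth and death process, \eqref{clt} holds if and only if $T_n/\sqrt{n\log n}\to\infty$. The threshold in (a) has a simple explanation. Ordinary fluctuations bring the population to size $n$ with probability about $T^{-1}e^{-n/T}$. A single family of size about $T\sqrt n$ is large enough to distort the spectrum, and finite variance allows it to occur with probability almost $1/(nT)$. These probabilities balance when $n/T\approx\log n$.

\begin{remark}\label{centering}
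Suppose $T_n/n\to\infty$. Then $\sigma_k$ may be replaced by $1$ in \eqref{clt}. However, $\ell_k$ may be replaced by $1/k$ if and only if $1-(T/n)^2\psi(n/T)=o(\sqrt{(\log n)/n})$. For a non-binary offspring distribution with a finite third moment, this means $T_n\sqrt{\log n}/n^{3/2}\to\infty$. Thus the statement in \cite{SS} does not carry over unchanged to other offspring distributions.
\end{remark}

Limits of the form \eqref{clt} were first found for Kingman's coalescent, by Janson and Kersting \cite{JK} for $K=1$ and by Dahmer and Kersting \cite{DK} in general. For Beta-coalescents, see \cite{BDDK}. The proof in \cite{SS} relies on the conditional independence of the coalescence times, which is special to binary branching. We instead condition on the population sizes, which turns the genealogy into a coalescent with prescribed reproduction events. This point of view is used in \cite{DoK} and, more recently, in \cite{HJP}. We then linearize the evolution by means of $\int dx/\psi(x)$, as Berestycki, Berestycki, and Limic \cite{BBL} did for the number of blocks of a $\Lambda$-coalescent. Here the linearization is applied to the generating function of the block sizes.

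\subsection{Birth and death processes with arbitrary rates}

Now let $q_2=\lambda>0$ and $q_0=\mu\ge0$ be the only nonzero rates, and allow them to depend on $n$. Put $r=\lambda-\mu$ and $\Lambda(t)=\lambda\int_0^te^{rs}\,ds$. To draw the sample, give the individuals alive at time $T$ independent uniform labels in $(0,1)$ and take the $n$ smallest labels. Let $Y$ be the largest label in the sample.

For $0<y<1$, let $(H_i)_{i\in\mathbb Z}$ be independent with distribution function
\begin{equation}\label{Fy}
F_y(t)=\frac{\Lambda(t)(1+y\Lambda(T))}{\Lambda(T)(1+y\Lambda(t))},\qquad 0\le t\le T.
\end{equation}
Let $\xi_i^k=(H_i\wedge H_{i+k}-\max_{i<j<i+k}H_j)^+$, where an empty maximum is $0$. Define $\tilde\xi_i^k$ in the same way with each $H_j$ replaced by $H_j\wedge F_y^{-1}(1-n^{-1/2})$. Set
$$
m_k(y)=\E[\xi_0^k]=\int_0^TF_y(t)^{k-1}(1-F_y(t))^2\,dt,\qquad \Sigma(y)_{k,k'}=\sum_{i\in\mathbb Z}\Cov(\tilde\xi_0^k,\tilde\xi_i^{k'}).
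$$

\begin{theorem}\label{bd}
For arbitrary sequences $\lambda_n>0$, $\mu_n\ge0$, and $T_n>0$, the $K\times K$ matrix $\Sigma(Y)$ is positive definite for large $n$, and
$$
(n\Sigma(Y))^{-1/2}\big\{L^k_{n,T}-nm_k(Y)\big\}_{k=1}^K\Rightarrow N(0,I_{K\times K}).
$$
The convergence also holds conditionally on $Y=y$, uniformly in $y$.
\end{theorem}

Theorem 1.4 of \cite{SS} treats $r>0$ under the assumption $n^{3/2}(\log n)e^{-rT}\to0$, and gives a normal limit with an explicit covariance matrix $V$. That assumption cannot be weakened, and at the boundary the limit is not normal.

\begin{corollary}\label{super}
Suppose $K\ge2$, $r>0$, and $n^{3/2}(\log n)e^{-rT}\to c\in(0,\infty)$. Then
$$
\left\{\frac r{\sqrt n}\Big(L^k_{n,T}-\frac n{rk(k-1)}\Big)\right\}_{k=2}^K\Rightarrow Z-\frac c{2W}(1,0,\dots,0),
$$
where $Z\sim N(0,V)$ and $W$ is an independent exponential random variable with mean $1$.
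\end{corollary}

We do not treat supercritical processes with non-binary branching. In the critical case, we do not settle the boundary $\liminf T_n(\log n)/n=1$, nor the range of validity of \eqref{clt} for each individual offspring distribution.

\subsection{Organization of the paper}

Section \ref{sec:env} describes the genealogy given the population sizes, and Section \ref{sec:clt} proves a central limit theorem in that setting. Section \ref{sec:pop} controls the population sizes given $N_T\ge n$ and proves Theorems \ref{main} and \ref{sharp}(a). Section \ref{sec:bd} contains the proofs for birth and death processes.

\section{The genealogy given the population sizes}\label{sec:env}

In Sections \ref{sec:env}--\ref{sec:pop} we assume \eqref{crit}. The positive constants $c$ and $C$ do not depend on $n$ and may change at each appearance. We write $f\asymp g$ if $cg\le f\le Cg$, and $[z^k]$ for the coefficient of $z^k$.

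\subsection{The ancestral lineages}

We refer to time $T-t$ as \emph{depth} $t$. Put $N=N_T$, $y=n/N$, and $m_t=N_{(T-t)-}$. We call the path $(m_t)$ the \emph{environment}. It determines the depth $d_e$ and the number of offspring $j_e\ge2$ of each birth event $e$. Given the environment, the individuals that reproduce or die are chosen uniformly. By exchangeability, the genealogy can therefore be generated backwards: at depth $d_e$, choose $j_e$ of the $m_{d_e-}$ individuals uniformly, and merge the ancestral lineages that they carry.

The \emph{weight} of an individual is its number of sampled descendants. A \emph{lineage} is an individual of positive weight, and it is \emph{small} if its weight is at most $K$. At depth $t$, let $A_t$ be the number of lineages, $A_t^k$ the number with weight $k$, and $A^*_t$ the number of small lineages. Then $A_t$ and $A_t^*$ are nonincreasing, and $L^k_{n,T}=\int_0^TA_t^k\,dt$.

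\subsection{Properties of $\psi$}

For integers $j\ge0$, let
\begin{equation}\label{chi}
\chi_j(x)=(1-x)^j-1+jx=x^2\sum_{i\ge1}(j-i)^+(1-x)^{i-1}.
\end{equation}
Put $\kappa_i=\sum_jq_j(j-i)^+$, so that $\kappa_1=q_0>0$ and $\sum_{i\ge1}\kappa_i=1$. Then $\psi(x)=\sum_jq_j\chi_j(x)=x^2\kappa(x)$, where $\kappa(x)=\sum_{i\ge1}\kappa_i(1-x)^{i-1}\in[q_0,1]$. For each $\nu\ge0$,
\begin{equation}\label{deriv}
x^\nu\Big|\frac{d^\nu}{dx^\nu}(1-x)^{i-1}\Big|\le C_\nu(1+ix)^{-2},\qquad 0<x\le1,\ i\ge1.
\end{equation}
Hence $x^\nu\kappa^{(\nu)}(x)$ is bounded. By dominated convergence, its limit as $x\to0$ is $1$ for $\nu=0$ and $0$ otherwise. This gives the stated limits of $\ell_k$ and $\sigma_k$. Define
$$
G_0(x)=-\int_x^1\frac{v\,dv}{\psi(v)},\qquad G_1(x)=\int_x^1\frac{dv}{\psi(v)}.
$$
Then $|G_p^{(\nu)}(x)|\le C_\nu x^{-p-\nu}$ for $\nu\ge1$ and $p=0,1$. Since
$$\psi(1-w)=(1-w)\Big(q_0-\sum_{j\ge2}q_j(w+\dots+w^{j-1})\Big),$$
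the power series of $1/\psi(1-w)$ has positive coefficients. Therefore
\begin{equation}\label{cm}
(-1)^\nu G_1^{(\nu)}(x)>0,\qquad\nu\ge1.
\end{equation}
In particular, $\sigma_k^2$ is positive and continuous, so $\sigma_k^2\asymp1$ on $(0,1]$.

To deduce Remark \ref{centering} from Theorem \ref{main}, note that $1-\kappa(x)$ is concave and nondecreasing, and that $x^\nu|\kappa^{(\nu)}(x)|\le C_\nu(1-\kappa(x))$ for $\nu\ge1$. Thus $|\ell_k(x)-1/k|\le C(1-\kappa(x))$, whereas $\ell_1(x)-1\ge1-\kappa(x)$. When $T/n\to\infty$, Yaglom's theorem \eqref{yaglom} shows that $n/N$ is of order $n/T$.

\subsection{Regular environments}

We will see that $A_t/N$ is of order $\bar x(t)=y/(1+yt)$. Put $t_l=(2^l-1)/y$ and $x_l=\bar x(t_l)=2^{-l}y$, and call $(t_l,t_{l+1}]$ \emph{block} $l$. Let $\omega=\log\log n$, and let $l_1$ and $l_2$ be the largest integers such that
$$2^{l_1}\le\sqrt n/\omega,\qquad 2^{l_2}\le\sqrt n(\log n)^{1/4}.$$
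For $i\ge1$, let $\pi_l(i)=x_l(1+ix_l)^{-2}$, so that $\sum_i\pi_l(i)\le1$, and let $S_i(t)=N^{-1}\sum_{d_e\le t}(j_e-i)^+$. Define
\begin{equation}\label{eps}
\eps_l=\sqrt{\frac{2^l}n}+\sup_{t\le t_{l+1}}\Big|\frac{m_t}N-1\Big|+\sum_{i\ge1}\pi_l(i)\sup_{t\le t_{l+1}}|S_i(t)-\kappa_it|.
\end{equation}
A sequence of environments is \emph{regular} if $t_{l_2}<T$ for large $n$ and
\begin{equation}\label{reg}
\sum_{l<l_2}\eps_l\to0,\qquad\sqrt{\frac n{\log n}}\sum_{l<l_2}2^{-l}\eps_l\to0.
\end{equation}

\begin{proposition}\label{quenched}
Along every deterministic regular sequence of environments with $N\ge n$, the convergence \eqref{clt} holds.
\end{proposition}

We call the random environment \emph{regular in probability} if $\P(t_{l_2}<T)\to1$ and \eqref{reg} holds in probability. By Proposition \ref{quenched}, it suffices to prove this property conditionally on $N_T\ge n$.

\section{Central limit theorem in a regular environment}\label{sec:clt}

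In this section, we fix a regular sequence of environments and take $n$ large.

\subsection{Generating functions}

We compute with polynomials in $z$ modulo $z^{K+1}$. If $U$ has constant term $x\in(0,1]$ and $g$ is smooth, set $g(U)=\sum_{\nu\le K}g^{(\nu)}(x)(U-x)^\nu/\nu!$. The product rule, the chain rule, and Taylor's formula with integral remainder hold as usual. The norms
$$\|U\|_l=\big|[z^0]U\big|+2^l\sum_{k=1}^K\big|[z^k]U\big|$$
are submultiplicative, and $\|U^2\|_l\le2\|U\|_0\|U\|_l$. If $x\asymp x_l$ and $\|U\|_l\le Cx_l$, then
\begin{equation}\label{norm}
\|g(U)\|_l\le C\max_{\nu\le K}x^\nu|g^{(\nu)}(x)|.
\end{equation}
Let $\bA_t=A_t-\sum_{k=1}^KA_t^kz^k$, which is the sum of $1-z^w$ over the weights $w$ at depth $t$. Let $X_t=\bA_t/N$. Then $X_0=y(1-z)$, so for $k\ge1$,
$$[z^k]G_0(X_0)=-\ell_k(y),\qquad[z^k]G_1(X_0)=\sigma_k^2(y)/y.$$

Fix a large constant $B$, to be chosen in Lemma \ref{lln}. Let $\tau$ be the first depth $t\le t_{l_2}$ at which either $A_t/(N\bar x(t))\notin(1/B,B)$, or $t\le t_{l_1}$ and $A_t^*\ge Bn(1+yt)^{-2}$. Put $\tau=\infty$ if there is no such depth. In block $l<l_1$ and before $\tau$, we have
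$$A_t\asymp Nx_l=n2^{-l},\qquad A^*_t/A_t\le C2^{-l},\qquad\|X_t\|_l\le Cx_l.$$
The next two lemmas are stated for $l<l_1$. For $l_1\le l<l_2$, they hold with the same proofs for the constant terms, whose estimates do not involve $A^*$.

\subsection{Moment computations}

For $j\ge2$, define
$$\vartheta_l(j)=x_l\sum_{i\ge1}(j-i)^+\pi_l(i)\asymp\min(jx_l,j^2x_l^2).$$
By \eqref{eps}, for $l<l_2$ and $t\le t_{l+1}$,
\begin{equation}\label{sumtheta}
\sum_{d_e\le t}\vartheta_l(j_e)=Nx_l\Big(t\sum_i\pi_l(i)\kappa_i+O(\eps_l)\Big)\le CNx_l.
\end{equation}
The population jumps by $j_e-1$ at event $e$, so $j_e\le1+2N\eps_l$ when $d_e\le t_{l+1}$. Since $j^2\le Cx_l^{-2}\vartheta_l(j)(1+jx_l)$, we obtain
\begin{equation}\label{sumsq}
\frac1{N^2}\sum_{d_e\le t_{l+1}}j_e^2\le C\Big(\frac1{Nx_l}+\eps_l\Big)\le C\eps_l.
\end{equation}

Consider an event $e$ in block $l$ with $d_e\le\tau$. Write $j=j_e$ and $m=m_{d_e-}$. Let $A$, $A^k$, $A^*$, $\bA$, and $X$ denote the values just before the event, and let $\Delta$ denote their increments. Put $\rho=A^*/A$, and let $\E_e$ be the conditional expectation given the past. Among the $j$ chosen individuals, let $J$ be the number of lineages and $J^*$ the number of small lineages. Then $J$ is hypergeometric, and
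\begin{equation}\label{J}
\E_e[J^2;J\ge2]\le2\E_e[J(J-1)]\le Cj^2x_l^2,\qquad\E_e[J^*\mid J]=\rho J.
\end{equation}

\begin{lemma}\label{moments}
For $l<l_1$, we have
\begin{gather}
\big\|\E_e[\Delta\bA]+\chi_j(\bA/m)\big\|_l\le Cj^2x_l/N,\label{m1}\\
\E_e\big\|(\Delta\bA)^2\big\|_l\le Cj^2x_l^2,\label{m2}\\
\Var_e(\Delta A)+2^l\sum_{k=1}^K\Var_e(\Delta A^k)\le C\vartheta_l(j).\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
If the chosen individuals have weights $w_1,\dots,w_j$ with sum $w$, then $\Delta\bA=1-z^w-\sum_a(1-z^{w_a})$. If they were drawn with replacement, this would have mean $-\chi_j(\bA/m)$. Only the mean of $z^w$ depends on the method of drawing.

Couple the two methods by replacing the $a$th draw without replacement, with probability $(a-1)/m$, by a uniformly chosen earlier draw. The two values of $J$ then differ with probability at most $j^2A/m^2\le Cj^2x_l/N$. This deals with the constant term. For $1\le k\le K$, the event $w=k$ requires that the first lineage drawn be small and that $J\le K$. Given $J$, its probability is therefore at most $\rho$ under either method. The two conditional probabilities agree unless $2\le J\le K$, in which case they differ by at most $C\rho/A$. By \eqref{J}, the error in $[z^k]$ is at most $C\rho j^2x_l/N$, which proves \eqref{m1}.

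Nothing changes if $J\le1$. Otherwise $|\Delta A|\le J$ and $\sum_k|\Delta A^k|\le2J^*$. Thus \eqref{J} gives \eqref{m2}, and also \eqref{m3} when $jx_l\le1$. When $jx_l>1$, note that $-\Delta A$ and $-\Delta A^k$ are hypergeometric variables minus indicators. The hypergeometric variables have variances at most $Cjx_l$ and $C\rho jx_l$, and the indicators have means at most $1$ and $\rho$. This completes the proof of \eqref{m3}.
\end{proof}

\subsection{Error bounds}

Let $g=G_p$ with $p\in\{0,1\}$. Define a martingale $M$ and a remainder $R$ by
\begin{gather}
M_t=\frac1N\sum_{d_e\le t\wedge\tau}g'(X_{d_e-})\big(\Delta\bA-\E_e[\Delta\bA]\big),\nonumber\\
g(X_{t\wedge\tau})-g(X_0)+\int_0^{t\wedge\tau}(g'\psi)(X_v)\,dv=M_t+R_t.\label{ito}
\end{gather}
Let $\Omega$ be the event that $J\le A/2$ at every event with $d_e\le\tau\wedge t_{l_2}$. By Markov's inequality, \eqref{J}, and \eqref{sumsq}, we have $\P(\Omega^c)\le C\sum_{l<l_2}\eps_l\to0$.

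\begin{lemma}\label{errors}
For $l<l_1$ and $1\le k\le K$, with the suprema taken over $t$ in block $l$,
\begin{gather*}
\E\sup\big|[z^0](M_t-M_{t_l})\big|^2\le Cx_l^{-2p}\frac{2^l}n,\qquad
\E\sup\big|[z^k](M_t-M_{t_l})\big|^2\le\frac{Cx_l^{-2p}}n,\\
\E\big[\sup\|R_t-R_{t_l}\|_l;\Omega\big]\le Cx_l^{-p}\eps_l.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{norm}, $\|g'(X)\|_l\le Cx_l^{-p-1}$. The bounds on $M$ follow from \eqref{m3}, \eqref{sumtheta}, and Doob's inequality.

On $\Omega$, the bound \eqref{norm} applies along the segments from $X$ to $X+\Delta X$ and from $X$ to $\bA/m$. We make three replacements at each event.
\begin{enumerate}
\item Replace $\Delta g(X)$ by $g'(X)\Delta\bA/N$. The error is at most $Cx_l^{-p-2}\|(\Delta\bA)^2\|_l/N^2$ by Taylor's formula. By \eqref{m2}, this bound has mean at most $Cx_l^{-p}j^2/N^2$.
\item Replace $\E_e[\Delta\bA]$ by $-\chi_j(\bA/m)$. By \eqref{m1}, the resulting error is at most $Cx_l^{-p}j^2/N^2$.
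\item Replace $\chi_j(\bA/m)$ by $\chi_j(X)$. We have $\|\bA/m-X\|_l\le C\eps_lx_l$, and $\|\chi_j'\|_l\le C\vartheta_l(j)/x_l$ on the segment by \eqref{chi} and \eqref{deriv}. The resulting error is at most $Cx_l^{-p-1}\eps_l\vartheta_l(j)/N$.
\end{enumerate}
By \eqref{sumtheta} and \eqref{sumsq}, these errors contribute at most $Cx_l^{-p}\eps_l$ over the block.

Let $f_i(x)=g'(x)x^2(1-x)^{i-1}$. By \eqref{chi}, what remains of $R_t-R_{t_l}$ is
\begin{equation}\label{parts}
-\sum_{i\ge1}\int_{(t_l,t\wedge\tau]}f_i(X_{v-})\,d\big(S_i(v)-\kappa_iv\big).
\end{equation}
By \eqref{deriv} and \eqref{norm}, $\|f_i(X)\|_l+x_l\|f_i'(X)\|_l\le Cx_l^{-p}\pi_l(i)$. At each merger, $\sum_k|\Delta A^k|\le3|\Delta A^*|$. Because $A$ and $A^*$ are monotone, the total variation of $X$ over the block, in the norm $\|\cdot\|_l$, is at most $Cx_l$. Thus $f_i(X)$ has supremum and total variation at most $Cx_l^{-p}\pi_l(i)$. Integration by parts and \eqref{eps} bound \eqref{parts} by $Cx_l^{-p}\eps_l$.
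\end{proof}

\subsection{Law of large numbers}

\begin{lemma}\label{lln}
If $B$ is large enough, then $\P(\tau=\infty)\to1$. Moreover, uniformly for $t\le t_{l_1}$ and $1\le k\le K$,
\begin{equation}\label{G1k}
[z^k]G_1(X_t)=\frac{\sigma_k^2(y)+o_p(1)}y.
\end{equation}
If $l_0\to\infty$, then uniformly for $t_{l_0}\le t\le t_{l_1}$,
\begin{equation}\label{ratio}
\frac{A_t^k}{A_t}=\frac{\sigma_k^2(y)+o_p(1)}{yt}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{ito} with $g=G_1$, for which $g'\psi=-1$. Write $x=A_t/N$. Summing the bounds of Lemma \ref{errors} over blocks and using \eqref{reg}, we obtain
\begin{equation}\label{G10}
G_1(x)=G_1(y)+t+o_p(1/\bar x(t))
\end{equation}
uniformly for $t\le\tau\wedge t_{l_2}$. For $k\ge1$ and $t\le\tau\wedge t_{l_1}$, the error in the coefficient of $z^k$ is
$$O_p\Big(\sum_{l<l_1}x_l^{-1}\big(n^{-1/2}+2^{-l}\eps_l\big)\Big)=o_p(1/y).$$
This proves \eqref{G1k} up to depth $\tau$, inclusive.

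Since $q_0\le\kappa\le1$, the difference $G_1(x)-G_1(y)$ lies between $1/x-1/y$ and $(1/x-1/y)/q_0$. By \eqref{G10}, with probability tending to one, $1/2\le x/\bar x(t)\le2/q_0$ for all $t\le\tau\wedge t_{l_2}$. Next,
\begin{equation}\label{expand}
[z^k]G_1(X_t)=\frac{A_t^k}{N\psi(x)}+\sum_{\nu=2}^K\frac{(-1)^\nu G_1^{(\nu)}(x)}{\nu!}\,[z^k]\Big(\sum_{i=1}^K\frac{A_t^i}Nz^i\Big)^\nu,
\end{equation}
and all terms are nonnegative by \eqref{cm}. Therefore, with probability tending to one,
$$A_t^k\le N\big(2\bar x(t)/q_0\big)^2(\sigma_k^2(y)+1)/y\le C_0n(1+yt)^{-2}$$
for $t\le\tau\wedge t_{l_1}$, where $C_0$ does not depend on $B$. If $B>\max(2/q_0,KC_0)$, these bounds cannot hold at $t=\tau$. Hence $\P(\tau=\infty)\to1$.

Finally, in block $l$ the sum in \eqref{expand} is $O(2^{-l}/y)$. For $t\ge t_{l_0}$ we have $x\to0$, $\kappa(x)\to1$, $G_1(x)\sim1/x$, and $G_1(y)=o(t)$. Thus \eqref{G10} gives $xt\to1$, and \eqref{ratio} follows.
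\end{proof}

\subsection{Proof of Proposition \ref{quenched}}

\begin{proof}
We first show that depths beyond $t_{l_1}$ are negligible. Let $D_t=\sum_{k=1}^K(K+1-k)A_t^k$. A merger with $J\ge2$ decreases $D$ by at least $J^*$. Also,
$$\E_e[J;J\ge2]\ge\frac{jA}m\Big(1-\Big(1-\frac{A-1}{m-1}\Big)^{j-1}\Big)\ge c\vartheta_l(j).$$
Hence $\E_e[\Delta D]\le-c\vartheta_l(j)D/(Nx_l)$ when $d_e\le\tau$. By \eqref{sumtheta} and $\kappa_1>0$, the sum of $\vartheta_l(j_e)$ over block $l$ is at least $cNx_l$. Since $A^*_{t_{l_1}}\le C\omega^2$ when $\tau>t_{l_1}$, we get
$$\P(A^*_{t_{l_2}}>0,\tau=\infty)\le C\omega^2e^{-c(l_2-l_1)}\to0.$$
So with probability tending to one,
$$\frac1N\int_{t_{l_1}}^TA_t^*\,dt\le\frac{C\omega^2t_{l_2}}N=o\Big(\sqrt{\frac{\log n}n}\Big).$$

Now apply \eqref{ito} with $g=G_0$, for which $(g'\psi)(X)=X$. For $t\le\tau\wedge t_{l_1}$,
\begin{equation}\label{key}
\frac1N\int_0^tA_v^k\,dv=\ell_k(y)+[z^k]G_0(X_t)-[z^k]M_t-[z^k]R_t.
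\end{equation}
At $t=t_{l_1}$, the term $[z^k]G_0(X_t)$ is $O(2^{-l_1})=O(\omega/\sqrt n)$. The last term is $o_p(\sqrt{(\log n)/n})$ by Lemma \ref{errors} and \eqref{reg}. It remains to analyze the martingale.

The nonconstant coefficients of $G_0'(X)$ are $O(2^{-l}/x_l)$. By \eqref{m3} and \eqref{sumtheta}, their contribution to $[z^k]M$ has variance $O(2^{-l}/n)$ in block $l$, and hence $O(1/n)$ in total. We may therefore replace $-[z^k]M_{t_{l_1}}$ by
\begin{equation}\label{mart}
\sum_{d_e\le\tau\wedge t_{l_1}}\frac{\Delta A^k-\E_e[\Delta A^k]}{\kappa(A/N)\,A}.
\end{equation}

Let $l_0$ be the least integer with $2^{l_0}\ge\omega^2$. The blocks $l<l_0$ contribute variance $O(l_0/n)=o((\log n)/n)$. All estimates below are uniform in $l_0\le l<l_1$, where $\omega x_l\to0$. For $j>\omega$, we have $\vartheta_l(j)\le Cx_l\sum_{i\ge\omega/2}(j-i)^+\pi_l(i)$. Consequently,
\begin{equation}\label{large}
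\sum_{d_e\le t_{l+1},\ j_e>\omega}\vartheta_l(j_e)\le CNx_l\Big(\sum_{i\ge\omega/2}\kappa_i+\eps_l\Big)=o(Nx_l).
\end{equation}
By \eqref{m3}, these events contribute variance $o(1/n)$ per block. We discard them, as well as the blocks $l<l_0$.

For $j\le\omega$, we have $\vartheta_l(j)\sim x_l^2\binom j2$. Also $\sum_i\pi_l(i)\kappa_i\sim x_l$. Thus \eqref{sumtheta} and \eqref{large} give
\begin{equation}\label{pairs}
\sum_{d_e\le t,\ j_e\le\omega}j_e(j_e-1)=2Nt+o(N/x_l),\qquad t\le t_{l+1}.
\end{equation}
At a retained event, $\P_e(J=2)\sim\binom j2(A/N)^2$. Given $J=2$, one lineage has weight $k$ and the other is not small with probability $2A^k/A+o(2^{-l})$. Both lineages are small with probability $O(4^{-l})$. Moreover, $\E_e[(J^*)^2;J\ge3]\le C\rho j^3x_l^3$ and $|\E_e[\Delta A^k]|\le C\rho j^2x_l^2$. Therefore
$$\Cov_e(\Delta A^k,\Delta A^{k'})=j(j-1)\frac{A^2}{N^2}\Big(\frac{A^k}A\mathbf 1_{\{k=k'\}}+o(2^{-l})\Big).$$
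By \eqref{ratio}, \eqref{pairs}, and partial summation, the conditional covariances of the retained terms of \eqref{mart} in block $l$ add up to
$$\frac{\sigma_k^2(y)\mathbf 1_{\{k=k'\}}+o_p(1)}{N^2y}\sum_e\frac{j_e(j_e-1)}{d_e}=\frac{(2\log2)\,\sigma_k^2(y)\mathbf 1_{\{k=k'\}}+o_p(1)}n.$$
There are $l_1-l_0\sim(\log n)/(2\log2)$ blocks. Each retained term is at most $C\omega2^{l_1}/n\le C/\sqrt n$ in absolute value, so the Lindeberg condition at scale $\sqrt{(\log n)/n}$ is trivial. The martingale central limit theorem \cite[Corollary 3.1]{HH} and the Cram\'er-Wold device give \eqref{clt}.
\end{proof}

\begin{remark}\label{horizon}
The proofs of Lemmas \ref{errors} and \ref{lln} up to a given depth use the environment only up to that depth. Suppose $s\le t_{l_1}$, and suppose \eqref{reg} holds when the suprema in \eqref{eps} are restricted to $t<s$ and the sums to $t_l<s$. Then both lemmas hold on $[0,s)$. Since $[z]G_0(X_t)=-(A_t/N)[z]G_1(X_t)$, equations \eqref{G1k} and \eqref{key} give, with probability tending to one,
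$$\frac1N\int_0^sA^1_t\,dt\le\ell_1(y)-\frac c{1+ys}+O_p\Big(\sqrt{\frac{\log n}n}\Big).$$
\end{remark}

\section{The population sizes given $N_T\ge n$}\label{sec:pop}

In this section $\P$ is the unconditioned law, and $\P_m$ is the law started from $m$ individuals. Under $\P_m$, the process $N_t$ is a martingale with variance $2mt$. We use the theorems of Kolmogorov and Yaglom \cite[Chapter III]{AN}: as $t\to\infty$,
\begin{equation}\label{yaglom}
u_t:=\P(N_t>0)\sim1/t,\qquad\P(N_t>xt\mid N_t>0)\to e^{-x}\quad(x\ge0).
\end{equation}

\subsection{A tail inequality}

For integers $a\ge0$, let $\bar F_t(a)=\P(N_t>a\mid N_t>0)$. The next proof uses the left-to-right exploration of the reduced tree studied by Lambert and Popovic \cite{LP}.

\begin{lemma}\label{nwu}
The function $\bar F_t(a)$ is nondecreasing in $t$, and $\bar F_t(a+a')\ge\bar F_t(a)\bar F_t(a')$.
\end{lemma}

\begin{proof}
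Given $N_t>0$, the individuals with descendants at time $t$ form the reduced tree. By the branching property, it is a time-inhomogeneous Markov branching tree. A lineage at height $v$ above the leaves splits into $k+1\ge2$ lineages at rate
$$\gamma_k(v)=\sum_jq_j\binom j{k+1}u_v^k(1-u_v)^{j-k-1},$$
and the total rate is bounded. Order the offspring at each split. The first lineage at height $v$ has a family distributed as $N_v$ given $N_v>0$, which proves the monotonicity.

Visit the leaves from left to right. The unexplored subtrees attached to the lineage of the current leaf are described by points $(v,k)$, each representing $k$ independent reduced trees of height $v$. At the first leaf, these points form a Poisson process with intensity $\gamma_k(v)\,dv$ on $(0,t)$.

We claim that at each later leaf, given what has been revealed, they consist of such a Poisson process together with finitely many known points. To move to the next leaf, reveal the lowest point $(v,k)$, enter its first subtree, and follow first offspring down to a leaf. The Poisson process above $v$ is still unexplored. The new lineage supplies an independent Poisson process below $v$. The other $k-1$ subtrees become a known point. This proves the claim by induction.

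Thus, given that leaf $a+1$ exists, the number of leaves after it stochastically dominates the number of leaves after the first. This is the desired inequality.
\end{proof}

Since $u_t'=-\psi(u_t)=-q_0\P(N_t=1)$, we have $1-\bar F_t(1)\le u_t/q_0$. Hence $\bar F_t(1)\ge e^{-C/t}$ for $t\ge1$. By Lemma \ref{nwu}, for $t\ge1$ and integers $k\ge1$ and $a\ge0$,
\begin{equation}\label{hazard}
\P(N_t\ge k+a)\ge e^{-Ca/t}\P(N_t\ge k),\qquad\P(N_t=k)\le\frac Ct\P(N_t\ge k).
\end{equation}
Because $\bar F_T(\lceil T\rceil)\to e^{-1}$, the lemma also gives, as $T\to\infty$,
\begin{equation}\label{lower}
\P(N_T\ge n)\ge\frac cTe^{-(1+o(1))n/T},\qquad\P(N_{T-t}\ge n)\le C\P(N_T\ge n)\quad(t\le T/2).
\end{equation}

We will need one upper bound, valid for any branching rates. Suppose that $\psi(-w)\le\beta w^2$ for $0\le w\le w_0$. Suppose also that $\beta\theta t<1$ and $w(t)\le w_0$, where $w(v)=\theta/(1-\beta\theta v)$. Then $(1+w(t-v))^{N_v}$ is a nonnegative local supermartingale, so
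\begin{equation}\label{chernoff}
\E\big[(1+\theta)^{N_t}-1\big]\le\frac\theta{1-\beta\theta t}.
\end{equation}

\subsection{A criterion for regularity}

Let $\Theta_0(t)=\sup_{v\le t}|m_v-N|$, and for $i\ge1$ let
$$\Theta_i(t)=\sup_{v\le t}\Big|\sum_{d_e\le v}(j_e-i)^+-\kappa_i\int_0^vm_{v'}\,dv'\Big|.$$

\begin{lemma}\label{criterion}
Let $m>0$, $t^*\le T$, and $\zeta\ge0$ be deterministic sequences such that $m(\zeta+1/t^*)\sqrt{(\log n)/n}\to0$. Suppose that, under some sequence of laws, $N/m$ and $m/N$ are tight and
$$\sup_{i\ge0}\E[\Theta_i(t)]\le C(\sqrt{mt}+m\zeta t),\qquad m/n\le t\le t^*.$$
Then the environment is regular in probability.
\end{lemma}

\begin{proof}
Fix $b>1$ and restrict to the event $m/b\le N\le bm$. For large $n$ and $l<l_2$, we have $t_{l+1}\le s_l:=2^{l+1}bm/n<t^*$. Since $t_{l+1}\sum_i\pi_l(i)\kappa_i\le2$,
$$\eps_l\le\sqrt{2^l/n}+\frac3N\Theta_0(s_l)+\frac1N\sum_{i\ge1}\pi_l(i)\Theta_i(s_l).$$
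Up to a factor depending on $b$, the weights $\pi_l(i)$ are bounded by the deterministic weights obtained by replacing $N$ with $m$. The expectation of $\eps_l$ on our event is therefore at most $C_b(\sqrt{2^l/n}+2^lm\zeta/n)$. Summing over $l<l_2$, with and without the factor $2^{-l}$, gives \eqref{reg}.
\end{proof}

\subsection{Proof of Theorem \ref{main} under condition (a)}

Choose $\eta\in(0,1/10)$ such that $n/T\le(1-10\eta)\log n$ for large $n$, and put $t=Tn^{-\eta}$. We first show that the conditioning has almost no effect after time $T-t$.

\begin{lemma}\label{crossing}
We have $\P(N_{T-t}<n\le N_T)=o(\P(N_T\ge n))$.
\end{lemma}

\begin{proof}
Let $h=\lfloor Tn^{-\eta/3}\rfloor$. By \eqref{hazard} and \eqref{lower},
$$\P\big((n-h)\vee1\le N_{T-t}<n\big)\le C(h/T)\P(N_T\ge n).$$
It remains to consider the case in which $Z=N_T-N_{T-t}$ exceeds $h$.

Write $\bar F=\bar F_T$, and define $w(a)=1/\bar F(a^+\wedge n)$ for integers $a$. This function is nondecreasing, $w(a)\le e^{Ca^+/T}$, and $w(a+a')\le w(a)w(a')$ by Lemma \ref{nwu}. Put $L=\lceil n/\lfloor T\rfloor\rceil=O(\log n)$. Splitting the range into intervals of length $\lceil T\rceil$ shows that, for integer-valued $U$ and $0\le a_0\le n$,
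\begin{equation}\label{bins}
\P(U>a)\le\alpha\bar F(a)\ \text{ for }a_0\le a\le n\quad\Longrightarrow\quad\E[w(U);U>a_0]\le CL\alpha.
\end{equation}
In particular, $\E[w(N_{T-t});N_{T-t}>0]\le CL/T$. On $\{N_T\ge n\}$ we have $1\le\bar F(n)w(N_{T-t})w(Z)$. Therefore
\begin{equation}\label{caseB}
\P(N_{T-t}<n\le N_T,\ Z>h)\le CL\,\P(N_T\ge n)\max_{m<n}\E_m[w(N_t-m);N_t-m>h].
\end{equation}

Next we claim that
\begin{equation}\label{trials}
\alpha_0:=\P_{\lfloor T\rfloor}(N_t>a)\le n^{-\eta+o(1)}\bar F(a),\qquad5T\le a\le n.
\end{equation}
Start from at least $4T$ individuals, and observe the process at times $t,2t,\dots,It$, where $I=\lfloor T/(4t)\rfloor$. Let $\alpha_1$ be the probability that some observation exceeds $a$. By Doob's inequality, the population stays above $T$ throughout with probability at least $3/4$. Decomposing at the first observation above $a$ gives $\alpha_1\ge I\alpha_0(3/4-\alpha_1)$. Chebyshev's inequality gives $I\alpha_0\le C$, so $\alpha_1\ge cI\alpha_0$.

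Run this experiment from time $T/2$, using $\P(N_{T/2}\ge4T)\ge c/T$. After an observation above $a$, Chebyshev's inequality shows that $N_T>a'=a-\lceil2\sqrt{aT}\rceil$ with probability at least $1/2$. Thus $\bar F(a')\ge cI\alpha_0$. By \eqref{hazard}, $\bar F(a)\ge e^{-C\sqrt{a/T}}\bar F(a')=n^{-o(1)}\bar F(a')$, which proves \eqref{trials}.

Now split $m<n$ initial individuals into $L$ groups of size at most $T$. Then $N_t-m=Z_1+\dots+Z_L$, where the $Z_i$ are the independent net gains of the groups. Chebyshev's inequality gives $\P(Z_i>h/L)\le2TtL^2/h^2=n^{-\eta/3+o(1)}$. The function $w$ is bounded up to $\lceil5T\rceil$, and everywhere if $n<5T$. Together with \eqref{bins} and \eqref{trials}, this yields
$$\alpha_2:=\max_i\E[w(Z_i);Z_i>h/L]\le n^{-\eta/3+o(1)}.$$
If the total gain exceeds $h$, then some $Z_i$ exceeds $h/L$. By independence, the maximum in \eqref{caseB} is at most $L\alpha_2(e^{Ch/(LT)}+\alpha_2)^L\le n^{-\eta/3+o(1)}$. The lemma follows.
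\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under (a)]
By \eqref{lower}, $\P(N_T\ge n)\ge cT^{-1}n^{-1+9\eta}$. By a second moment bound,
$$\P(N_{T-t}>Tn^{1/2-2\eta})\le CT^{-1}n^{-1+4\eta}=o(\P(N_T\ge n)).$$
If $n<Tn^{-\eta/2}$, then $\P(0<N_{T-t}<Tn^{-\eta/2})=o(1/T)=o(\P(N_T\ge n))$ by \eqref{yaglom}. Combined with Lemma \ref{crossing}, these estimates show that, given $N_T\ge n$, with probability tending to one,
\begin{equation}\label{range}
n\vee Tn^{-\eta/2}\le N_{T-t}\le Tn^{1/2-2\eta}.
\end{equation}

Condition instead only on $N_{T-t}=m$, where $m$ is in this range. Then $N_T/m\to1$ in probability because $t/m\to0$. Each $\Theta_i(v)$, for $v\le t$, is at most twice the maximum modulus of a martingale on $[T-v,T]$ with variance at most $2mv$. So $\E[\Theta_i(v)]\le C\sqrt{mv}$. Lemma \ref{criterion} applies with $t^*=t$ and $\zeta=0$, and the environment is regular in probability, uniformly in $m$.

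By \eqref{lower}, the event \eqref{range} has probability at most $C\P(N_T\ge n)$. Hence the environment is also regular in probability given $N_T\ge n$. Now apply Proposition \ref{quenched}.
\end{proof}

\subsection{Proof of Theorem \ref{main} under condition (b)}

\begin{proof}
By passing to subsequences and using part (a), we may assume that $T\le n$. Write $\hat\P=\P(\,\cdot\mid N_T\ge n)$. The exponential moment gives $\psi(-w)\le2w^2$ for small $w\ge0$. By \eqref{chernoff}, $\E[e^{cN_t/t}-1]\le C/t$ for $t\ge1$. Let $\hat N_t$ have the size-biased distribution of $N_t$. With a smaller $c$, we get
\begin{equation}\label{expmom}
\E[e^{c\hat N_t/t}]\le C,\qquad t\ge1.
\end{equation}
Thus $\E[N_T;N_T\ge bn]\le Ce^{-cbn/T}$. Taking $b$ large and using \eqref{lower}, we obtain $\hat\E[N_T]\le Cn$.

Under $\hat\P$, an event with $j$ offspring occurs at time $v$ at rate $N_vq_jh_j$. Here $h_j=\beta(N_v+j-1)/\beta(N_v)$ and $\beta(m)=\P_m(N_{T-v}\ge n)$. Since $\beta$ is nondecreasing, $h_0\le1\le h_j$ for $j\ge2$. By criticality,
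$$D(t):=\hat\E[N_T-N_{T-t}]=\hat\E\int_{T-t}^TN_v\sum_jq_j|j-1||h_j-1|\,dv.$$
In particular, $\hat\E[N_v]\le\hat\E[N_T]\le Cn$ for all $v\le T$.

Mark each birth event with $j$ offspring as extra with probability $1-1/h_j$. The unmarked events, including deaths, have rates $N_vq_j(h_j\wedge1)$. Their compensated contribution to any $\Theta_i(t)$ has second moment at most $Cnt$. The extra events and the deficit in the death rate contribute at most $CD(t)$ in mean. Therefore
\begin{equation}\label{theta}
\hat\E[\Theta_i(t)]\le C\big(\sqrt{nt}+D(t)\big),\qquad i\ge0.
\end{equation}

To bound $D(t)$, let $U$ be independent of $\hat N_t$, with distribution $\sum_mm\P(N_{T-t}=m)\P_{m-1}(N_t\in\cdot)$. Size-biasing a sum of independent copies amounts to size-biasing one of them. Hence $U+\hat N_t$ has the law of $\hat N_T$. Also, $\P_m(N_t\ge n)\ge\P_{m-1}(N_t\ge n)$, so $\E[N_{T-t};N_T\ge n]\ge\P(U\ge n)$. It follows that
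$$D(t)\P(N_T\ge n)\le\P(n-\hat N_t\le U<n).$$
For $1\le t\le T$, we have $\P(\hat N_t\le6t)\ge1/2$, since $\E[\hat N_t]=1+2t$. By \eqref{hazard}, for $a\ge1$,
$$\P(n-a\le U<n)\le2\P(n-a\le\hat N_T\le n+6t)\le C(a+t)\frac nTe^{Ca/T}\P(N_T\ge n).$$
Average over $a=\hat N_t$ using \eqref{expmom}. This gives $D(t)\le Cnt/T$ for $1\le t\le cT$.

By \eqref{theta}, Lemma \ref{criterion} applies under $\hat\P$ with $m=n$, $t^*=cT$, and $\zeta=1/T$. Proposition \ref{quenched} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}(a)}

\begin{proof}
If $T_n<\sqrt n$ infinitely often, we use part (b), which is proved in Section \ref{sec:bd}. Otherwise there are $\delta\in(0,1/5)$ and a subsequence $(n_a)$ along which $\sqrt n\le T_n\le(1-5\delta)n/\log n$. Put
$$j_a=\lceil T_{n_a}n_a^{1/2+\delta}\rceil,\qquad q_{j_a}=n_a^{-\delta}j_a^{-2}.$$
Thin the subsequence so that $j_{a-1}\le\log n_a$ and $\sum_an_a^{-\delta}<1$. Choose $q_2>0$ and $q_0$ so that \eqref{crit} holds, and set all other rates to zero.

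Let $n=n_a$ and $j=j_a\ge n^{1+\delta}$. Call an event \emph{giant} if it has at least $j$ offspring. We have $Tq_j\sim T^{-1}n^{-1-3\delta}$, and the expected number of giant events by time $T$ is at most $CTq_j$.

If giant events are suppressed, the process is subcritical with offspring numbers at most $\log n$. It satisfies $\psi(-w)\le w^2(1+w)^{\log n}$ for $w\ge0$. Apply \eqref{chernoff} to it with $\beta=1+\delta/4$ and $\theta=(1-\delta/2)/T$. We obtain
$$\P(N_T\ge n,\text{ no giant event})\le CT^{-1}e^{-(1-\delta)n/T}\le CT^{-1}n^{-1-4\delta}.$$
Thus $\P(N_T\ge n)\le CTq_j$.

Let $\mathcal E$ be the event that the first giant event occurs before time $T/2$ and has exactly $j$ offspring. By the martingale property, for $v\le T$,
$$\E[N_v;\text{ a giant event occurs before }v]\le CT(Tq_j+jq_j)\to0.$$
Hence $\P(\mathcal E)\sim Tq_j/2$. Given $\mathcal E$, the population just before the giant event has mean at most $CT$, because $\E[N_v^2]\le CT$. Afterwards the process is unconditioned, so $N_T/j\to1$ in probability. Consequently, $\P(\mathcal E\mid N_T\ge n)\ge c$.

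We now work given $\mathcal E$. Let $s\in[T/2,T]$ be the depth of the first giant event. Each of the $O_p(T)$ other individuals then alive has descendants at time $T$ with probability $O(1/T)$. So $O_p(1)$ lineages remain beyond depth $s$. They contribute $O_p(T/j)=O_p(n^{-1/2-\delta})$ to $L^1_{n,T}/N$.

At depths less than $s$, the environment is that of an unconditioned process started from $(1+o_p(1))j$ individuals. Doob's inequality and the proof of Lemma \ref{criterion} verify the hypothesis of Remark \ref{horizon} in probability. Since $ys\le(1+o_p(1))n^{1/2-\delta}$, that remark gives
$$L^1_{n,T}/N-\ell_1(y)\le-cn^{-1/2+\delta}$$
with probability tending to one. The first coordinate in \eqref{clt} is therefore not tight.
\end{proof}

\section{Birth and death processes}\label{sec:bd}

\subsection{The coalescent point process}

A given sample and a given value $Y=y$ occur with density $ny^{n-1}(1-y)^{N_T-n}$. So given $Y=y$, the sample is a Bernoulli$(y)$ sample conditioned to have size $n$. By Lambert's construction \cite{L}, its genealogy is then the coalescent point process with independent coalescence times $H_1,\dots,H_{n-1}$ having distribution \eqref{Fy}. Moreover, writing $a=1/(Y\Lambda(T))$, the variable
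\begin{equation}\label{W}
W=n\log\frac{1+a}{1+1/\Lambda(T)}
\end{equation}
is exponential with mean $1$. As in \cite[Section 2.3]{SS},
$$L^k_{n,T}=\sum_{i=1}^{n-k-1}\xi_i^k+\Big(H_k-\max_{1\le j<k}H_j\Big)^++\Big(H_{n-k}-\max_{n-k<j<n}H_j\Big)^+.$$
We follow \cite{SS} in truncating and applying a central limit theorem for $m$-dependent variables. To make the argument uniform, we work with the exact quantile function $h=F_y^{-1}$. With $\gamma=ae^{rT}/(1+a)$, differentiation gives
\begin{equation}\label{hprime}
h'(v)=\frac1{y\lambda(1-v+a)(1-v+\gamma v)}.
\end{equation}

\subsection{Proof of Theorem \ref{bd}}

\begin{proof}
Condition on $Y=y$, and rescale time so that $h'(1/2)=1$. All constants in this proof depend only on $K$. By \eqref{hprime},
\begin{equation}\label{hb}
c\le h'(v)\le\frac Cv\quad(v\le\tfrac12),\qquad h'(v)\asymp\frac1{(1-v+a\wedge1)(1-v+\gamma\wedge1)}\quad(v\ge\tfrac12).
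\end{equation}
Write $H_i=h(V_i)$, where the $V_i$ are independent and uniform. Put $v_n=1-n^{-1/2}$,
$$Z_i^k=\big(h(V_i\wedge V_{i+k}\wedge v_n)-h(1/2)\big)^+,\qquad s^2=1+\E[(Z_0^1)^2].$$
By \eqref{hb}, $Z_i^k\le C/(1-V_i\wedge V_{i+k}\wedge v_n)$. Hence $\P(Z_i^k>x)\le Cx^{-2}$ and $s^2\le C\log n$. Also, $\E[Z_i^kZ_{i'}^{k'}]\le C$ for $(i,k)\ne(i',k')$, since the two pairs share at most one index and $\E[Z_i^k\mid V_i]\le C(1-\log(1-V_i))$.

Let $\eta_i^k=\tilde\xi_i^k-h(1/2)\mathbf 1_{\{k=1\}}$. Then
$$|\eta_i^k|\le Z_i^k+C\sum_{j=i}^{i+k}\log(1/V_j).$$
Also $|\eta_i^k|\ge Z_i^k$ whenever $V_{i+1},\dots,V_{i+k-1}\le1/2$. It follows that
\begin{equation}\label{diag}
\Sigma=\operatorname{diag}\big(\Var(\tilde\xi_0^k)\big)+O(1),\qquad cs^2-C\le\Var(\tilde\xi_0^k)\le Cs^2.
\end{equation}

We next show that $\Sigma\ge cI$. For $b\in\mathbb R^K$, the quantity $b^\top\Sigma b$ is the long-run variance per index of $\sum_i\sum_kb_k\tilde\xi_i^k$. Condition on all $V_i$ with $i\notin(K+1)\mathbb Z$. Each term then involves at most one free variable, so the conditional variances due to the free variables add. Fix $k$, and consider the event that $V_{-k}>2/3$ and $V_j<1/3$ for all $j\ne0$ with $-k<j\le K$. On this event, as $V_0$ varies in $(1/3,2/3)$, the sum equals $b_kh(V_0)$ plus a constant. Thus $b^\top\Sigma b\ge cb_k^2$ for every $k$. Together with \eqref{diag}, this gives $cs^2I\le\Sigma\le Cs^2I$.

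The expected total effect of the truncation is at most $E_n=n\int_{v_n}^1(1-v)^2h'(v)\,dv$. We distinguish two cases using \eqref{hb}.
\begin{enumerate}
\item If $a\vee\gamma\le n^{-1/4}$, then $h'(v)\asymp(1-v)^{-2}$ for $n^{-1/4}\le1-v\le1/2$. So $s^2\ge c\log n$, while $E_n\le C\sqrt n$ and $\E[(Z_0^1)^3]\le C\sqrt n$.
\item Otherwise, $h'(v)\le Cn^{1/4}/(1-v)$ for $v\ge1/2$. So $E_n\le Cn^{1/4}$ and $\E[(Z_0^1)^3]\le Cn^{1/4}\log n$.
\end{enumerate}
In both cases, $E_n=o(\sqrt n\,s)$ and $\E|\eta_0^k|^3=o(\sqrt n\,s^3)$, uniformly in the parameters.

The second estimate is Lyapunov's condition for the $K$-dependent sums $\sum_i\sum_kb_k\tilde\xi_i^k$ with $|b|=1$. These sums are therefore asymptotically normal by \cite[Theorem 1.1]{J}. The first estimate removes the truncation. Finally, the two boundary terms and $m_k(y)$ differ from $h(1/2)\mathbf 1_{\{k=1\}}$ by $O_p(1)$. So centering by $nm_k(y)$ introduces an error of only $O_p(1)$. The Cram\'er-Wold device completes the proof.
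\end{proof}

\subsection{Proofs of Theorem \ref{sharp}(b) and Corollary \ref{super}}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Here $\Lambda(T)=T$ and $Yh'(v)=(1+a)/(1-v+a)^2$. Therefore
\begin{equation}\label{bias}
Ym_k(Y)=(1+a)\int_0^1\frac{v^{k-1}(1-v)^2}{(1-v+a)^2}\,dv=\frac1k-2a\log\frac1a+O(a)\qquad(a\to0).
\end{equation}
For all $a>0$, we have $1-Ym_1(Y)=2a\big((1+a)\log(1+1/a)-1\big)$. This is positive and tends to $1$ as $a\to\infty$. Given $N_T$, the variable $Y$ is Beta$(n,N_T-n+1)$, so $YN_T/n=1+O_p(n^{-1/2})$. Since $Yh'(1/2)\le4$, the previous proof gives $Y^2\Sigma\le C(\log n)I$. Thus
$$\frac{L^k_{n,T}}{N_T}=\frac{YL^k_{n,T}}n+O_p(n^{-1/2})=Ym_k(Y)+O_p\Big(\sqrt{\frac{\log n}n}\Big).$$
If $c=0$, the assertion follows because $a\ge1/T$.

If $c>0$, then \eqref{W} gives $a=1/T+O_p(1/n)$. So $2a\log(1/a)\sqrt{n/\log n}\to1/c$ in probability. With probability tending to one, $a\le n^{-1/2}$, and then
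$$\E[(Y\tilde\xi_0^k)^2\mid Y]=2\iint_{0<v<v'<v_n}Y^2h'(v)h'(v')\,v^{k-1}(1-v')^2\,dv\,dv'=\log n+O(1).$$
By \eqref{diag}, $Y^2\Sigma=(\log n)I+O(1)$. The result now follows from Theorem \ref{bd} and \eqref{bias}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{super}]
Since $\Lambda(T)\ge e^{rT}-1$ and $ne^{-rT}\to0$, equation \eqref{W} gives $a\sim W/n$ and $\gamma\sim We^{rT}/n$ in probability. With $\eps=1/(\gamma-1)$, equation \eqref{hprime} becomes
$$rh'(v)=\frac1{v+\eps}+\frac1{1-v+a}.$$
This is dominated by, and converges to, the derivative $1/(v(1-v))$ of the logistic quantile function. Hence $(r^2\Sigma_{k,k'})_{k,k'\ge2}$ converges to the long-run covariance matrix for logistic variables, which is the matrix $V$ of \cite[Section 6.2]{SS}. For $k\ge2$,
$$rm_k(Y)=\int_0^1v^{k-1}(1-v)^2rh'(v)\,dv=\frac1{k(k-1)}-\mathbf 1_{\{k=2\}}\,\eps\log\frac1\eps+O(\eps+a).$$
The hypothesis implies that $\log(1/\eps)\sim\frac12\log n$. Therefore $\sqrt n\,\eps\log(1/\eps)-c/(2W)\to0$ and $\sqrt n(\eps+a)\to0$ in probability. Since $W$ is a function of $Y$, the conditional form of Theorem \ref{bd} gives the result.
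\end{proof}

\begin{thebibliography}{99}
\bibitem{ADH} R. Abraham, J.-F. Delmas, and P. Hoscheit. Site frequency spectrum in stationary branching populations. arXiv:2508.07906.
\bibitem{AFL} A. Ahmed, J. Foo, and K. Leder. A central limit theorem for the driver site frequency spectrum. arXiv:2610.32942.
\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BBL} J. Berestycki, N. Berestycki, and V. Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38, 2010.
\bibitem{BDDK} M. Birkner, I. Dahmer, C. S. Diehl, and G. Kersting. The joint fluctuations of the lengths of the Beta$(2-\alpha,\alpha)$-coalescents. arXiv:2009.13642.
\bibitem{BHT} M. Bruno, G. Hermange, and S. Trevezas. Retained genealogies and sampling thresholds in Markov branching processes. arXiv:2612.42264.
\bibitem{DK} I. Dahmer and G. Kersting. The internal branch lengths of the Kingman coalescent. \emph{Ann. Appl. Probab.} 25, 2015.
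\bibitem{DoK} P. Donnelly and T. G. Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27, 1999.
\bibitem{GLZ} E. B. Gunnarsson, K. Leder, and X. Zhang. Limit theorems for the site frequency spectrum of neutral mutations in an exponentially growing population. \emph{Stochastic Process. Appl.}, 2025.
\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{HJP} S. C. Harris, S. G. G. Johnston, and J. C. Pardo. Behaviour near explosion in continuous-time Galton-Watson trees. arXiv:2610.01810.
\bibitem{HJR} S. C. Harris, S. G. G. Johnston, and M. I. Roberts. The coalescent structure of continuous-time Galton-Watson trees. \emph{Ann. Appl. Probab.} 30, 2020.
\bibitem{J} S. Janson. A central limit theorem for $m$-dependent variables. Preprint, 2021.
\bibitem{JK} S. Janson and G. Kersting. On the total external length of the Kingman coalescent. \emph{Electron. J. Probab.} 16, 2011.
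\bibitem{L} A. Lambert. The coalescent of a sample from a binary branching process. \emph{Theor. Popul. Biol.} 122, 2018.
\bibitem{LP} A. Lambert and L. Popovic. The coalescent point process of branching trees. \emph{Ann. Appl. Probab.} 23, 2013.
\bibitem{SS} J. Schweinsberg and Y. Shuai. Asymptotics for the site frequency spectrum associated with the genealogy of a birth and death process. arXiv:2304.13851.
\bibitem{Sh} Y. Shuai. Transition in the ancestral reproduction rate and its implications for the site frequency spectrum. arXiv:2402.16306.
\end{thebibliography}

\end{document}
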